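\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\tr{{\rm tr}\,}
\newcommand\cA{{\cal A}}
\newcommand\cE{{\cal E}}
\newcommand\cM{{\cal M}}
\newcommand\cR{{\cal R}}
\newcommand\e{\epsilon}
\newcommand\w{\omega}
\newcommand\re{{\rm Re}\,}
\newcommand\im{{\rm Im}\,}

\begin{document}

\begin{titlepage}
\vskip 1in
\begin{center}
{\Large The adjoint sector S-matrix of the $c=1$ Matrix Model\\[2mm] to all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5in
\begin{abstract}
The scattering of a long string and any number of closed string tachyons is solved in the adjoint sector of the $c=1$ matrix model, to all orders in the string coupling. The scattering operator is obtained as a Mellin transform of the exponential of a fermion bilinear. It is shown to obey two Ward identities, which determine every amplitude from those of the singlet sector and imply unitarity at every order. All tree level amplitudes are found in closed form. The one loop corrections to the reflection of the long string and to the emission of one tachyon are computed.
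\end{abstract}
\end{titlepage}

\section{Introduction}

The singlet sector of the quantum mechanics of a hermitian matrix in an inverted oscillator potential describes closed strings in two dimensions. The eigenvalues are free fermions, so the S-matrix is known for any number of tachyons and to all orders in the string coupling $1/\mu$ \cite{MPR}. It has been compared with the worldsheet theory beyond tree level \cite{BRY1,CER,CWYZ}. The adjoint sector contains in addition one long folded string, whose tip comes in from the weak coupling region and is pulled back by the tension \cite{Mald}. Here the eigenvalues interact, and much less is known.

The tree level reflection of the tip was computed in \cite{Mald,Fid,Kostov}, and the tree level scattering of several long strings in \cite{BHKM}. Kostov \cite{Kostov} also wrote the overlap of adjoint states at finite cutoff as a Fredholm determinant. He gave its classical limit for any profile of the Fermi sea, and suggested that the corrections come in even powers of $1/\mu$.

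Backreaction on the tachyon field was taken up by Karczmarek \cite{Karcz}, who derived the collective Hamiltonian and expressed the leading amplitude for emission of one tachyon as a double integral. Balthazar, Rodriguez and Yin \cite{BRY2} evaluated the tree level emission amplitude numerically, both in the matrix model and on the worldsheet. They found agreement, but did not obtain a closed form. Recent work on the adjoint sector concerns its spectrum and thermodynamics \cite{KLM,KLMY}. To our knowledge, no amplitude for a long string with two or more tachyons has been computed, nor any loop correction to a long string amplitude.

The purpose of this paper is to find the whole perturbative S-matrix of the adjoint sector. The simplest of our results is the tree amplitude for a long string of energy $\e$ to emit a tachyon of energy $\w$ and leave with energy $\e'=\e-\w$,
\begin{equation}
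\cA=\frac{\w}{\mu}\,\frac{d(\e')-d(\e)}{e^{-2\pi\e'}-e^{-2\pi\e}}~.
\label{one}
\end{equation}
Here $d$ is Maldacena's reflection factor,
\begin{equation}
d(\e)=e^{i\phi(\e)}~,\qquad
\phi(\e)=\int_\e^\infty\frac{2\pi\tau\,d\tau}{e^{2\pi\tau}-1}~.
\label{d}
\end{equation}

In section \ref{s2} we define the asymptotic states. In section \ref{s3} we start from Kostov's determinant, remove the cutoff at every order, and obtain the scattering operator (\ref{master}). This also proves his suggestion about even powers. In section \ref{s4} we derive the Ward identities (\ref{ward}), turn them into a closed recursion for all amplitudes, and prove unitarity.

In section \ref{s5} we solve the recursion at tree level, for any number of incoming and outgoing tachyons. The answer is equation (\ref{tree}). It includes the scattering of a tachyon off the long string, a problem raised in \cite{Karcz}. Section \ref{s6} contains the one loop amplitudes (\ref{loop}) and (\ref{loop2}), and section \ref{s7} the comparison with \cite{Karcz,BRY2}.

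All our statements are about the asymptotic expansion in $1/\mu$. Tunneling through the potential is neglected throughout.

\section{Asymptotic states in the chiral formalism}
\label{s2}

We use the chiral variables of \cite{AKK}, $X=(M-P_M)/\sqrt2$ and $Y=(M+P_M)/\sqrt2$, for which
\begin{equation}
Y_{ab}=-i\frac{\partial}{\partial X_{ba}}~,\qquad H=-\frac12\tr(XY+YX)~.
\end{equation}
Since $X\sim e^{-t}$ and $Y\sim e^{t}$, incoming states are functions of $X$ and outgoing states are functions of $Y$. In the adjoint sector these functions are matrices, and the S-matrix is the overlap
\begin{equation}
\int dX\,dY\,e^{-i\,\tr XY}\,\tr\!\left[\Psi_{\rm out}(Y)^\dagger\,\Psi_{\rm in}(X)\right].
\label{pair}
\end{equation}

\subsection{The singlet representation}

Each fermion has $[\hat x,\hat y]=i$ and energy $-\hat r$, where $\hat r=\frac12\{\hat x,\hat y\}$. We put $x=\sqrt\mu\,e^u$ and normalize wavefunctions with the measure $du$, so that $\hat r=-i\partial_u$. As in \cite{Kostov}, the ground state $\Psi_0$ fills the levels $\mu<r<\Lambda$ on the side $x,y>0$.

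The modes of the density fluctuation are $\alpha_\w=\tr(X/\sqrt\mu)^{-i\w}$. For $\w>0$, $\alpha_\w=b^\dagger_\w$ creates an incoming tachyon, and $[b_\w,b^\dagger_{\w'}]=\w\,\delta(\w-\w')$. A tachyon state $|F\rangle$ is a polynomial $F$ in these modes times $\Psi_0$, and $b_\w$ acts on $F$ as $\w\,\delta/\delta\alpha_\w$. We write $H_0$ for the tachyon energy. The Fermi surface lies at $r=\mu-j(u)$, where
\begin{equation}
j(u)=\int_0^\infty d\w\left(b_\w^\dagger e^{i\w u}+b_\w e^{-i\w u}\right).
\end{equation}

A one-body operator with Weyl symbol $a(u,r)$ is bosonized by the standard formula
\begin{align}
\sum_k\hat a_k&=\int_\mu^\Lambda dr\int\frac{du}{2\pi}\,a(u,r)
+\sum_{n\ge0}\frac1{n!}\int\frac{du}{2\pi}\,\partial_r^na(u,\mu)\,W_n(u)~,
\label{bos}\\
\sum_{n\ge0}\frac{(-iz)^n}{n!}W_n(u)&=\frac1{iz}
\left(:\exp\Big(i\int_{u-z/2}^{u+z/2}j\Big):-\,1\right),\nonumber
\end{align}
with a similar term from the edge $r=\Lambda$. Each monomial in $W_n$ contains $m\le n+1$ fields, and $n+1-m$ is even.

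A fermion is reflected with a phase $e^{i\chi(r)}$ \cite{MPR}, so the singlet S-matrix is
\begin{equation}
S_0=\exp\Big(i\sum_{n\ge1}\frac{\chi^{(n)}(\mu)}{n!}\int\frac{du}{2\pi}W_n\Big)~,\qquad
\chi'(r)=\log\frac r\mu-\frac1{24r^2}+\ldots
\label{S0}
\end{equation}
The series is that of $\re(\Gamma'/\Gamma)(\frac12+ir)-\log\mu$, and has only even powers of $1/r$. A vertex of $S_0$ with $m$ legs is therefore $\mu^{2-m}$ times a series in $\mu^{-2}$.

\subsection{The adjoint}

The incoming states with one long string are \cite{Kostov,BHKM}
\begin{equation}
|\e,F\rangle=\frac1{\sqrt\Lambda}\Big(\frac X{\sqrt\mu}\Big)^{-i\cE}F\,\Psi_0~,\qquad
\cE=\e+\frac L{2\pi}~,\qquad L=\log\frac\Lambda\mu~.
\label{states}
\end{equation}
The shift by $L/2\pi$ subtracts the divergent energy of the stretched string. The singlet component of (\ref{states}) is negligible at infinite $N$. The mean density in $u$ is $(\Lambda-\mu)/2\pi$ and its smeared fluctuations are of order one, so
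\begin{equation}
\langle\e',F'|\e,F\rangle=\delta(\e-\e')\,\langle F'|F\rangle+O(1/\Lambda)~.
\end{equation}
The outgoing states are the complex conjugates of (\ref{states}), with $X$ replaced by $Y$. The overlap (\ref{pair}) is then a symmetric matrix in the basis of energy eigenstates.

We define $S$ by expanding this overlap in $1/\mu$ at fixed $L$ and sending $L\to\infty$ in each term. During the limit, $\e$ and $\e'$ are smeared with Gaussian wave packets, and the tachyons have smooth wavefunctions of bounded energy.

\section{The scattering operator}
\label{s3}

We begin with the Morozov-Eynard formula \cite{Mor,Eyn}. For diagonal matrices $x$ and $y$ it reads
\begin{multline}
\int d\Omega\left[1-i\,\tr\Big(\frac1{\eta+y}\,\Omega\,\frac1{\xi+x}\,\Omega^\dagger\Big)\right]
e^{-i\,\tr y\Omega x\Omega^\dagger}\\
=\frac1{\Delta(x)\Delta(y)}\det_{kl}\left[e^{-iy_kx_l}
\Big(1-\frac i{(\eta+y_k)(\xi+x_l)}\Big)\right],
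\end{multline}
where $\Delta$ is the Vandermonde determinant and the normalization of the Haar measure is fixed by the limit $\xi\to\infty$. Between singlet states, the right hand side acts on every fermion with the same operator
$$G=1-i(\eta+\hat y)^{-1}(\xi+\hat x)^{-1}~.$$
This is the origin of the determinants in \cite{Kostov,Karcz}.

Rather than expand the determinant, we take the logarithm of $G$. Let $D=\frac12\{\xi+\hat x,\eta+\hat y\}$. Then $(\xi+\hat x)(\eta+\hat y)=D+\frac i2$, so $G=(D-\frac i2)/(D+\frac i2)$ and
\begin{equation}
1-i\,\tr\frac1{\eta+Y}\frac1{\xi+X}=\exp\Big(-i\sum_k\theta(D_k)\Big)~,\qquad
\theta(D)=2\arctan\frac1{2D}~.
\label{cayley}
\end{equation}
Powers are obtained from resolvents with
$x^{-i\cE}=\frac i\pi\sinh\pi\cE\int_0^\infty d\xi\,\xi^{-i\cE}/(\xi+x)$,
valid for $-1<\im\cE<0$. We set
$$\xi=\sqrt\mu\,e^s~,\qquad \eta=\sqrt\mu\,e^{-t}~,\qquad \sigma=s-t~.$$
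The overlap of two states (\ref{states}) at finite cutoff becomes
\begin{equation}
\frac{\mu\sinh\pi\cE\,\sinh\pi\cE'}{i\pi^2\Lambda}\int ds\,dt\,
e^{(1-i\cE)s-(1-i\cE')t}\,
\langle F'|S_0\big(e^{-i\sum_k\theta(D_k)}-1\big)|F\rangle~.
\label{finite}
\end{equation}

\subsection{Removing the cutoff}

The Weyl symbol of $D$ in the variables $(u,r)$ is exactly
\begin{equation}
D_c=(1+e^{s-u})(r+\mu e^{u-t})~.
\end{equation}
It obeys $|D_c|\ge c\,r$ and $|\partial_u^a\partial_r^nD_c|\le C\,r^{-n}|D_c|$. These bounds also hold for complex $s-u$ and $u-t$, as long as the imaginary parts stay in a closed subinterval of $(-\pi,\pi)$.

The symbols of the inverse powers of $D$ are computed recursively from the symmetrized Moyal product. This product contains only even powers of $\partial_u\partial_r$, and each power costs a factor $1/r$. Since $\theta$ is odd in $1/D$, its symbol has an expansion $\sum_{k\ge0}\theta_k$ with
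\begin{equation}
\theta_0=\frac1{D_c}~,\qquad
|\partial_u^a\partial_r^n\theta_k|\le\frac{C\,r^{-n-2k}}{|D_c|}~,
\label{symbol}
\end{equation}
where $\theta_k$ is homogeneous of degree $-1-2k$ in $(r,\mu)$. We will also need
\begin{equation}
m(r)\equiv\int\frac{du}{2\pi D_c}=\frac1{2\pi}\,\frac{\log(r/\xi\eta)}{r-\xi\eta}~.
\label{m}
\end{equation}

Now insert this expansion in (\ref{bos}). By (\ref{symbol}) and (\ref{m}), the coupling to the edge $r=\Lambda$ vanishes as $L\to\infty$, and the integrals of $\theta_k$ over the sea converge for $k\ge1$. The only divergent term is the classical one found in \cite{Kostov},
\begin{equation}
\Theta_0=\int_\mu^\Lambda dr\,m(r)=\frac{L^2}{4\pi}-\frac{L\sigma}{2\pi}
+\phi\Big(\!-\frac\sigma{2\pi}\Big)-\phi\Big(\frac{L-\sigma}{2\pi}\Big)~.
\label{Theta0}
\end{equation}
The rest of the exponent tends to
\begin{equation}
\Theta(s,t)=\sum_{k\ge1}\int_\mu^\infty dr\int\frac{du}{2\pi}\,\theta_k
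+\sum_{k,n\ge0}\frac1{n!}\int\frac{du}{2\pi}\,\partial_r^n\theta_k(u,\mu)\,W_n(u)~.
\label{Theta}
\end{equation}

The term $L\sigma/2\pi$ in (\ref{Theta0}) cancels the $L$ dependence of $e^{-i\cE s+i\cE't}$ in (\ref{finite}). The wave packets supply a Gaussian weight in $s$ and $t$, and each order in $1/\mu$ of the matrix element is bounded by a polynomial in $\sigma$, uniformly in $L$. We may therefore take the limit under the integral. The term $-1$ in (\ref{finite}) keeps its oscillating factor and drops out. After discarding the constant phase $e^{-iL^2/4\pi-i\pi/12}$, we obtain
\begin{equation}
\boxed{\;\langle\e',F'|S|\e,F\rangle=\frac{e^{i\pi/12}\,e^{\pi(\e+\e')}}{4\pi^2i}
\int ds\,dt\,\frac{e^{(1-i\e)s-(1-i\e')t}}{d\big(\frac{t-s}{2\pi}\big)}\,
\langle F'|S_0\,e^{-i\Theta(s,t)}|F\rangle\;}
\label{master}
\end{equation}
This is the scattering operator of the adjoint sector, to all orders in $1/\mu$.

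\subsection{The Mellin transform}

The function $d$ in (\ref{d}) is meromorphic, with zeros at $\e=in$ and poles at $\e=-in$, of order $n\ge1$. Directly from its definition,
\begin{equation}
d(\e+i)=(1-e^{-2\pi\e})\,d(\e)~,\qquad d(\e)\,d(-\e)=e^{i\pi\e^2+i\pi/6}~.
\label{dshift}
\end{equation}
Let $\Phi(\sigma)=1/d(-\sigma/2\pi)$ and $p=1/(1-e^\sigma)$, so that $\Phi(\sigma-2\pi i)=p\,\Phi(\sigma)$. Define
\begin{equation}
\cM[h](\e)=\frac{e^{i\pi/12}}{2\pi i}\,e^{2\pi\e}\int_Cd\sigma\,
e^{(1-i\e)\sigma}\,\Phi(\sigma)\,h(\sigma)~.
\end{equation}
The contour $C$ runs from left to right above the poles of $\Phi$. Its right end is bent downwards, where $\Phi\sim e^{-i\sigma^2/4\pi}$ decays.

The Fourier transform of the quantum dilogarithm \cite{FKV,Kostov} states that $\cM[1]=d$. This is quickly checked in our normalization. Shifting $C$ by $2\pi i$ shows that $\cM[1]$ obeys the first equation in (\ref{dshift}), so $\cM[1]/d$ is periodic and entire. The ratio tends to 1 as $\re\e\to-\infty$, where the Gaussian saddle dominates, and as $\re\e\to+\infty$, where the pole at $\sigma=-2\pi i$ dominates.

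Using $p^k\Phi(\sigma)=\Phi(\sigma-2\pi ik)$ we get, for $k\ge1$,
\begin{equation}
\cM[p^ke^{i\w\sigma}](\e)=e^{2\pi\e}\,e^{2\pi(k-1)(\e-\w)}\,d(\e-\w)~,
\label{rule}
\end{equation}
provided $C$ passes above $\sigma=2\pi i(k-1)$.

\subsection{Structure of the amplitudes}

Let $I$ be the set of all tachyons in a process. Put $\nu_a=\w_a$ for an outgoing tachyon and $\nu_a=-\w_a$ for an incoming one, and let $\nu_A=\sum_{a\in A}\nu_a$.

We evaluate the matrix element in (\ref{master}) with Wick's theorem. Let $A\subset I$ be the tachyons connected to at least one vertex of $\Theta$. By translation invariance they contribute $e^{i\nu_A(s+t)/2}h_A(\sigma)$, for some function $h_A$. The other tachyons contribute the singlet matrix element $S_0(I\setminus A)$. Integrating over $s+t$ gives
\begin{align}
\langle\e',F'|S|\e,F\rangle&=\sum_{A\subset I}\delta(\e-\e'-\nu_A)\,\cA(\e;A)\,S_0(I\setminus A)~,
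\label{cluster}\\
\cA(\e;A)&=\cM[h_A]\big(\e-\tfrac12\nu_A\big)~.\nonumber
\end{align}
We write $\cR(\e)=\cA(\e;\emptyset)$ for the reflection amplitude. At leading order $h_\emptyset=1$ and $\cR=d$.

A vertex of $\Theta$ with $m$ legs is $\mu^{-m}$ times a series in $\mu^{-2}$. A connected diagram with $n$ external lines, $\ell$ internal lines and $V_0$ singlet vertices is therefore $\mu^{-n-2(\ell-V_0)}$ times such a series. If the diagram contains a vertex of $\Theta$, then $\ell\ge V_0$. Hence
\begin{equation}
\cA(\e;A)=\mu^{-|A|}\sum_{g\ge0}\mu^{-2g}\cA_g(\e;A)~.
\label{genus}
\end{equation}
For $A=\emptyset$ this is the expansion anticipated in \cite{Kostov}.

We will also need a bound. Continue to $\im s=-\im t$ with $|\im\sigma|\le3\pi/2$. By (\ref{symbol}), the weight of each vertex in (\ref{Theta}) is analytic in a strip around real $u$. Its Fourier transform decays exponentially and is bounded by $C(1+|\sigma|)/(1+e^{\re\sigma})$. The same bound holds for the constant terms in (\ref{Theta}). Every internal line carries positive energy, so the energy crossing any cut of a diagram is at most the external energy plus that injected at the vertices of $\Theta$. All internal integrals therefore converge.

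It follows that each coefficient of $h_A$, other than the leading 1 in $h_\emptyset$, contains no delta functions and is bounded by $\prod_a\w_a/(1+e^{\re\sigma})$ times a polynomial in $|\sigma|$ and the $\w_a$. We move $C$ to the line $\im\sigma=-3\pi/2$, on which $|\Phi|\sim e^{-3\re\sigma/4}$ at the right end. The integral then converges for $-1<\im\e<3/4$. Every coefficient in (\ref{genus}) except $d$ itself is analytic in this strip and obeys
\begin{equation}
|\cA_g(\e;A)|\le\Big(\prod_{a\in A}\w_a\Big)\,{\rm poly}(\w)\;
e^{\frac\pi2\left(\re\e-\frac12\nu_A\right)}~,\qquad|\im\e|\le\tfrac12~.
\label{bound}
\end{equation}
For $|\im\e|\le\frac12$, equation (\ref{dshift}) also gives $|d(\e)|^{\pm1}\le C(1+e^{-\pi\re\e})$.

\section{Ward identities}
\label{s4}

The matrix $YX$ commutes with $H$, and it acts on adjoint wavefunctions by multiplication from the left. We now compute this action on the states (\ref{states}). The operator is a form of the Calogero Lax matrix. Its realization on a Fock space with one extra variable is modeled on \cite{NS,KMS}, which treat particles on a circle. Recursion relations from conserved charges are familiar in the singlet sector \cite{Kleb,MP}, and tree level shift equations for long strings were derived on the worldsheet in \cite{BHKM}.

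At diagonal $X$ an adjoint wavefunction is diagonal, with entries $\psi_k$. An off-diagonal variation of $X$ changes it by $\delta\Psi_{lk}=\delta X_{lk}(\psi_k-\psi_l)/(x_k-x_l)$. Therefore
$$(Y\Psi)_{kk}=-i\,\partial_k\psi_k-i\sum_{l\ne k}\frac{\psi_k-\psi_l}{x_k-x_l}~.$$
In terms of $f_k=\Delta(x)\psi_k$,
\begin{equation}
(YXf)_k=\Big(\hat r_k-\frac i2\Big)f_k+i\sum_{l\ne k}\frac{f_l}{e^{u_k-u_l}-1}~.
\label{lax}
\end{equation}

If $u$ is placed on a large circle, the levels in $\Psi_0$ are equally spaced and $\Psi_0$ is itself a Vandermonde determinant. When the circle becomes infinite this gives
\begin{equation}
\hat r_k\Psi_0=\Big(\frac{\Lambda+\mu}2-i\sum_{l\ne k}\frac1{u_k-u_l}\Big)\Psi_0~.
\end{equation}
For $f_k=e^{-i\cE u_k}F\Psi_0$, equation (\ref{lax}) becomes
\begin{equation}
(YXf)_k=e^{-i\cE u_k}\Big[\frac{\Lambda+\mu}2-\int_0^\infty d\w\,e^{-i\w u_k}b_\w
+\sum_l\kappa(u_k-u_l)\Big]F\,\Psi_0~,
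\end{equation}
where $\kappa(w)=ie^{i\cE w}/(e^w-1)-i/w$. The sum includes $l=k$, because $\kappa(0)=-\cE-\frac i2$ is exactly the remaining diagonal term. For $-1<\im\cE<0$,
\begin{equation}
\int\frac{dw}{2\pi}\,e^{-i\w w}\kappa(w)=-\frac12\big[{\rm sgn}\,\w+\coth\pi(\cE-\w)\big]~,
\end{equation}
with ${\rm sgn}\,0=0$. Separating the mean density from its fluctuations, we find
\begin{align}
YX\,|\e,F\rangle={}&\Big(\mu-\frac{\Lambda-\mu}{e^{2\pi\cE}-1}\Big)|\e,F\rangle
-\int_0^\infty d\w\,|\e+\w,b_\w F\rangle\nonumber\\
&-\int_{-\infty}^\infty d\w\,\frac{{\rm sgn}\,\w+\coth\pi(\cE-\w)}2\,|\e-\w,\alpha_\w F\rangle~.
\label{action}
\end{align}

We take the overlap of (\ref{action}) with an outgoing state, using (\ref{finite}), and let $L\to\infty$. The first coefficient tends to $\mu(1-e^{-2\pi\e})$. The coefficient in the second line is multiplied in (\ref{finite}) by $\sinh\pi(\cE-\w)$, and the product is exactly $\frac12e^{\pi(\cE-\w)\,{\rm sgn}\,\w}$. The $\w$ integral thus converges exponentially, uniformly in $L$. The part $\w<0$ is suppressed by $e^{-L}$, and the part $\w>0$ gives the limit (\ref{master}) with unit coefficient.

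The same overlap can be evaluated in another way. We let $X$ act on the incoming state and $Y$ on the outgoing one. This shifts both $\e$ and $\e'$ by $i$ and gives a factor of $\mu$.

At fixed total energy $E=\e+H_0$, the S-matrix is an operator $S(E)$ on the tachyon Fock space. The two evaluations give the first equality below, and the second follows because $S$ and $Q$ are symmetric:
\begin{equation}
\boxed{\;S(E+i)=S(E)\,(1-Q)=(1-Q)\,S(E)~,\qquad
Q=e^{-2\pi(E-H_0)}+\frac{j(0)}\mu\;}
\label{ward}
\end{equation}
These equations hold on the line $\im E=-\frac12$. By analyticity, $[Q,S]=0$ for real $E$ as well. Notice that the conserved charge $Q$ is linear in the tachyon field and has no further corrections in $1/\mu$.

\subsection{Recursion relations}

Let $c_{\rm in}(B)$ and $c_{\rm out}(B)$ be the connected matrix elements of $S_0\,j(0)$ and $j(0)\,S_0$ for a set $B$ of tachyons. They are known from the singlet sector. If $B$ is a single incoming tachyon, $c_{\rm in}(B)=\w$. If $\nu_B>0$, $c_{\rm in}(B)$ is the connected singlet amplitude for $B$ together with one more incoming tachyon of energy $\nu_B$. Otherwise it vanishes. The rule for $c_{\rm out}$ is the time reverse of this one.

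Insert (\ref{cluster}) in $[Q,S]=0$, and keep the terms in which no group of tachyons conserves energy on its own. The field $j(0)$ is either attached to a group $B$ through singlet vertices alone, or it is one more leg of the long string amplitude. With $q=e^{-2\pi\e}$ and $q'=e^{-2\pi(\e-\nu_I)}$, this gives
\begin{align}
\mu\,(q'-q)\,\cA(\e;I)={}&\sum_{\emptyset\ne B\subset I}
\Big[c_{\rm in}(B)\,\cA(\e-\nu_B;I\setminus B)-c_{\rm out}(B)\,\cA(\e;I\setminus B)\Big]\nonumber\\
&+\int_0^\infty d\w\,\Big[\cA(\e-\w;I\cup\w_{\rm in})-\cA(\e;I\cup\w_{\rm out})\Big]~.
\label{rec}
\end{align}
For $I\ne\emptyset$, equation (\ref{rec}) expresses each order in $1/\mu$ through lower orders.

The reflection amplitude is fixed by the vacuum expectation value of (\ref{ward}). For real $\e$,
\begin{equation}
\cR(\e+\tfrac i2)=(1+q)\,\cR(\e-\tfrac i2)-\frac1\mu\int_0^\infty d\w\,\cA(\e-\tfrac i2;\w_{\rm out})~.
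\end{equation}
Dividing by $d(\e+\frac i2)=(1+q)\,d(\e-\frac i2)$ gives the jump of $\cR/d$ across the strip, and the solution is
\begin{equation}
\frac{\cR(\e)}{d(\e)}=1+\frac i\mu\int_{-\infty}^\infty\frac{d\tau}{1+e^{2\pi(\tau-\e)}}
\int_0^\infty d\w\,\frac{\cA(\tau-\frac i2;\w_{\rm out})}{d(\tau+\frac i2)}~.
\label{refl}
\end{equation}
The integrals converge by (\ref{bound}), since $|d(\tau+\frac i2)|\ge1$, and the poles of the kernel produce the required jump.

To see that no homogeneous solution can be added, consider the difference of the two sides of (\ref{refl}) at any order. It is analytic and has period $i$, so it is a Laurent series in $e^{2\pi\e}$. It grows more slowly than $e^{2\pi|\re\e|}$, so it is constant. It vanishes as $\e\to-\infty$, so it is zero.

Equations (\ref{rec}) and (\ref{refl}) thus determine every amplitude at every order, starting from $d$ and the singlet S-matrix.

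\subsection{Unitarity}

The limit $L\to\infty$ could have lost probability to states deep in the Fermi sea. We now show that it does not. Let $U(E)=S(\bar E)^\dagger S(E)$. By (\ref{bound}), the sum over intermediate states converges at each order and is analytic for $|\im E|\le\frac12$. For real $E$, the operators $Q(E)$ and $Q(E-\frac i2)$ are both hermitian. Equation (\ref{ward}) then implies $[Q,U(E)]=0$ and
\begin{equation}
U(E+\tfrac i2)=S(E-\tfrac i2)^\dagger\,\big[1-Q(E-\tfrac i2)\big]\,S(E-\tfrac i2)=U(E-\tfrac i2)~.
\label{period}
\end{equation}

At leading order $U=1$. Suppose $U=1+\mu^{-n}U_n+\ldots$ Then $U_n$ commutes with $e^{2\pi H_0}$, so it is supported at $\e=\e'$. But $U$ has a decomposition like (\ref{cluster}), with $S_0$ replaced by $S_0^\dagger S_0=1$, and its connected parts contain no further delta functions. All connected parts of $U_n$ that involve tachyons must therefore vanish. This leaves $U_n=v(E-H_0)$, with $v(E)=\langle0|U_n|0\rangle$.

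The function $v$ is periodic by (\ref{period}). By (\ref{bound}) it is $O(e^{\pi|\re E|})$, and it vanishes as $E\to-\infty$. As above, $v=0$. Hence $S^\dagger S=1$ to all orders, and since $S$ is symmetric, $SS^\dagger=1$ as well.

\section{Tree level amplitudes}
\label{s5}

At tree level, the second line of (\ref{rec}) drops out by (\ref{genus}), and $c_{\rm in}$, $c_{\rm out}$ take their tree values. The recursion can then be solved.

Divide $I$ into an ordered sequence of nonempty groups $(B_1,\ldots,B_k)$. Define intermediate energies $\e_0=\e$ and $\e_m=\e_{m-1}-\nu_{B_m}$, and let $q_m=e^{-2\pi\e_m}$. The solution is a sum over all such sequences, of any length:
\begin{equation}
\boxed{\;\cA_{\rm tree}(\e;I)=\sum_{(B_1,\ldots,B_k)}\frac1{\mu^k}\sum_{l=0}^k
\frac{d(\e_l)}{\prod_{m\ne l}(q_l-q_m)}
\prod_{m=1}^lc_{\rm in}(B_m)\prod_{m=l+1}^kc_{\rm out}(B_m)\;}
\label{tree}
\end{equation}
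In the denominator $m$ runs from $0$ to $k$, and coinciding energies are reached as limits. In each term the long string interacts with $l$ groups on the way in, is reflected with energy $\e_l$, and interacts with the other groups on the way out.

To prove (\ref{tree}), multiply the term labeled $l$ by
$$q'-q=(q_l-q_0)-(q_l-q_k)~.$$
The first piece vanishes for $l=0$ and otherwise cancels the factor $m=0$ in the denominator. Summed over everything but $B_1$, it gives $\mu^{-1}c_{\rm in}(B_1)\,\cA_{\rm tree}(\e_1;I\setminus B_1)$. In the same way, the second piece gives $-\mu^{-1}c_{\rm out}(B_k)\,\cA_{\rm tree}(\e;I\setminus B_k)$. These are the two terms in the first line of (\ref{rec}). For $I=\emptyset$ the formula reduces to $d(\e)$, which starts the induction.

When all tachyons are outgoing, $c_{\rm out}(B)$ equals $\w$ for a single tachyon and vanishes for larger groups, while \cite{MPR,MP}
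\begin{equation}
c_{\rm in}(B)=\mu^{1-|B|}\,\frac{\Gamma(i\nu_B+|B|-1)}{\Gamma(i\nu_B)}\prod_{a\in B}\w_a~.
\end{equation}

For one tachyon, (\ref{tree}) is equation (\ref{one}). We can check this without the Ward identities. The leading term of (\ref{Theta}) is
\begin{equation}
\Theta=\frac1\mu\int_0^\infty d\w\,\big(k_\w b_\w^\dagger+k_{-\w}b_\w\big)+O(\mu^{-2})~,\qquad
k_\w=\frac{ip\,(e^{i\w s}-e^{i\w t})}{2\sinh\pi\w}~.
\label{lin}
\end{equation}
Thus $h=\w p\,(e^{i\w\sigma/2}-e^{-i\w\sigma/2})/(2\mu\sinh\pi\w)$. This is regular at $\sigma=0$, so (\ref{rule}) applies and gives
\begin{equation}
\cA=\frac{\w\,e^{\pi(\e+\e')}}{2\mu\sinh\pi\w}\,\big[d(\e')-d(\e)\big]~,
\label{one2}
\end{equation}
which is again (\ref{one}).

For two tachyons, let $d[\e_0,\e_1,\e_2]=\sum_ld(\e_l)/\prod_{m\ne l}(q_l-q_m)$, and put $\e'=\e-\nu_1-\nu_2$. The singlet three point amplitude is $i\w_1\w_2|\nu_1+\nu_2|/\mu$, so (\ref{tree}) becomes
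\begin{equation}
\cA_{\rm tree}=\frac{\w_1\w_2}{\mu^2}\left\{d[\e,\e-\nu_1,\e']+d[\e,\e-\nu_2,\e']
+\frac{i(\e-\e')}{q'-q}\,d\big(\min(\e,\e')\big)\right\}.
\label{two}
\end{equation}
This holds for all signs of $\nu_1$ and $\nu_2$. For opposite signs it describes a tachyon scattering off the long string. It is finite in the forward limit $\e'\to\e$.

\section{One loop amplitudes}
\label{s6}

We now compute $h_\emptyset=\langle0|e^{-i\Theta}|0\rangle=1+\mu^{-2}h_1+\ldots$ Writing $\langle0|\Theta|0\rangle=\mu^{-2}\Theta_1+\ldots$ and using (\ref{lin}),
\begin{equation}
h_1=-i\Theta_1+p^2\int_0^\infty d\w\,\frac{\w\,(\cos\w\sigma-1)}{4\sinh^2\pi\w}~.
\label{h1}
\end{equation}

The number $\Theta_1$ is the first correction to the trace of $\theta(D)$ over the sea. It is most easily found with Weyl symbols in the variables $(x,y)$, in which $D$ and $\hat r$ are quadratic. The symbol of $e^{izD}$ is $e^{2iD_c\tanh(z/2)}/\cosh(z/2)$, with $D_c=(\xi+x)(\eta+y)$. The symbol of $f(D)$ is therefore $f+\frac18f''+\frac1{12}D_cf'''+\ldots$, and the same rule holds for $\hat r$. It follows that $\theta(D)$ has the symbol $D_c^{-1}-\frac13D_c^{-3}+\ldots$, while the projector on the sea acquires the correction $\frac18\delta'(r-\mu)+\frac r{12}\delta''(r-\mu)$. Since $D_c^{-3}=\frac14\partial_\xi^2\partial_\eta^2D_c^{-1}$,
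\begin{equation}
\frac{\Theta_1}{\mu^2}=-\frac1{12}\,\partial_\xi^2\partial_\eta^2\Theta_0
+\Big[-\frac18\,m'(r)+\frac1{12}\big(r\,m(r)\big)''\Big]_{r=\mu}~.
\end{equation}
Let $n(\sigma)=\sigma(1-p)$, and note that $p'=p(p-1)$. Equations (\ref{m}) and (\ref{Theta0}) give
\begin{align}
48\pi\,\Theta_1&=e^{-\sigma}(2n''+n')-2e^{-2\sigma}(n'''-2n''+n')\nonumber\\
&=12p^3-6p^2-p+\sigma\,(12p^4-12p^3+p^2)~.
\end{align}

In (\ref{h1}) we write $\cos\w\sigma=e^{i\w\sigma}-i\sin\w\sigma$ and use
$$\int_0^\infty d\w\,\frac{\w\sin\w\sigma}{4\sinh^2\pi\w}=\frac1{8\pi}\big[1-2p-2\sigma p(p-1)\big]~.$$
The terms cubic and quartic in $p$ cancel, leaving
\begin{equation}
h_1=p^2\int_0^\infty d\w\,\frac{\w\,(e^{i\w\sigma}-1)}{4\sinh^2\pi\w}
+\frac i{48\pi}\,(p-\sigma p^2)~.
\end{equation}

This function is regular at $\sigma=0$. At $\sigma=2\pi i$ the coefficient of $p^2$ vanishes, because $\int_0^\infty\w\,d\w/(e^{2\pi\w}-1)=\frac1{24}$, and the remaining simple pole is canceled by the zero of $\Phi$. We can therefore raise $C$ above $2\pi i$ and apply (\ref{rule}) term by term. Its derivative at $\w=0$ gives $\cM[i\sigma p^2]=-e^{4\pi\e}(2\pi d+d')$. The result is $\cR=d+\mu^{-2}\cR_1+O(\mu^{-4})$, with
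\begin{equation}
\boxed{\;\cR_1(\e)=e^{4\pi\e}\left[\int_0^\infty d\w\,
\frac{\w\,\big[d(\e-\w)-d(\e)\big]}{(e^{2\pi\w}-1)^2}+\frac{d'(\e)}{48\pi}\right]
+\frac{i\,e^{2\pi\e}}{48\pi}\,d(\e)\;}
\label{loop}
\end{equation}

The Ward identities were not used in this calculation, so the optical theorem is an independent check. The last two terms of (\ref{loop}) change only the phase of $\cR$. The first gives
\begin{equation}
2\,\re\frac{\cR_1}d=-\int_0^\infty d\w\,\w\,
\frac{|d(\e-\w)-d(\e)|^2}{e^{-4\pi\e}\,(e^{2\pi\w}-1)^2}
=-\mu^2\int_0^\infty\frac{d\w}\w\,|\cA|^2~,
\end{equation}
with $\cA$ given by (\ref{one}), as required.

The one loop correction to the emission of a tachyon now follows from (\ref{rec}). We need the singlet $1\to1$ amplitude, $\w+(i\w^2+2i\w^4-\w^5)/24\mu^2+\ldots$ \cite{MPR,BRY1}. In the notation of (\ref{genus}),
\begin{align}
(q'-q)\,\cA_1(\e;\w_{\rm out})={}&\w\,\big[\cR_1(\e')-\cR_1(\e)\big]
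+\frac{i\w^2+2i\w^4-\w^5}{24}\,d(\e')\nonumber\\
&+\int_0^\infty d\w'\,\Big[\cA_0(\e-\w';\w'_{\rm in},\w_{\rm out})
-\cA_0(\e;\w'_{\rm out},\w_{\rm out})\Big]~,
\label{loop2}
\end{align}
where $\cA_0$ is $\mu^2$ times the expression (\ref{two}).

\section{Discussion - emission of a single tachyon}
\label{s7}

The emission of one tachyon at tree level is the case we can compare with earlier work. From (\ref{one2}),
\begin{equation}
|\cA|=\frac{\w\,e^{\pi(\e+\e')}}{\mu\sinh\pi\w}
\left|\sin\frac{\phi(\e')-\phi(\e)}2\right|~.
\end{equation}
At fixed $\w$ and $\e'\to-\infty$, this oscillates inside an envelope $e^{2\pi\e'}$. For $\e'\to+\infty$ it grows linearly,
$$\cA\simeq\frac{i\w}\mu\left[\e'+\frac1{2\pi}-\frac\w{e^{2\pi\w}-1}\right].$$
At fixed $\e'$ and large $\w$ it is linear in $\w$. All three properties were found numerically in section 3.1.1 of \cite{BRY2}. That paper also reports oscillations at small $\w$, which it leaves unexplained. In (\ref{one}) such oscillations arise from the interference between emission before and after the reflection of the tip. We have not made a pointwise comparison with the numerical data.

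Equation (\ref{one}) differs from the final formula of \cite{Karcz}, although both start from the Morozov-Eynard formula. Section 6 of that paper uses the integral
\begin{equation}
\int_0^\infty\frac{d\rho}\rho\,\rho^{ik}\,\frac{\rho^{i\w/2}-\rho^{-i\w/2}}{\rho-1}
=i\pi\left[\coth\pi\Big(k+\frac\w2\Big)-\coth\pi\Big(k-\frac\w2\Big)\right],
\end{equation}
which converges for $-1<\im k<0$, and evaluates it as a step function supported on $|k|<\w/2$. This amounts to replacing each $\coth$ by a sign function, which is not accurate for energies at the string scale.

\section{Conclusions and future directions}

The main results of this paper are the scattering operator (\ref{master}) and the Ward identities (\ref{ward}). They give a unitary S-matrix for one long string and any number of tachyons, at every order in the string coupling. Explicit consequences are the tree amplitudes (\ref{tree}) and the one loop amplitudes (\ref{loop}) and (\ref{loop2}).

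All of these are matrix model results. Equation (\ref{two}) is a prediction for the long string limit of the disk amplitude with two bulk and two boundary insertions. A worldsheet derivation of (\ref{loop}) would test the long string proposal beyond tree level. It would also be interesting to derive (\ref{ward}) from the boundary ground ring used in \cite{BHKM}.

The matrix $YX$ can act on any index of a wavefunction in a higher representation, so there is one such charge for each long string. We have not studied whether these charges determine the amplitudes with several long strings. We have also left open the nonperturbative completion, for which the exact identity (\ref{cayley}) is a natural starting point.

\end{document}
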